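\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}

\title{A Short Proof of the Sharp Spectral Erd\H{o}s--Ko--Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\rho_r$ be the adjacency-tensor spectral radius of the Frankl family
$\A_r=\{F\in\binom{[n]}k:|F\cap[t+2r]|\ge t+r\}$.  Cao, Lu and Zhang showed
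that, for $2\le t<k$ and $n>2k-t$, the star $\A_0$ has the largest spectral
radius among $t$-intersecting $k$-uniform families exactly when
$\rho_0\ge\rho_1$, and that it is the only maximizer up to permutation when
$\rho_0>\rho_1$.  We give a short elementary proof.  One test vector shows that
$\rho_1>\rho_0$ for $n<(t+1)(k-t+1)$.  For $n\ge(t+1)(k-t+1)$, one exchange
step shows that every maximizer is a copy of $\A_0$ or $\A_1$.  The radii
$\rho_r$ with $r\ge2$ never enter, and no small parameters need separate
treatment.  The argument also lists all maximizers when $\rho_0=\rho_1$, and it
proves the spectral complete-intersection conjecture for $t\ge2$ and
$n\ge(t+1)(k-t+1)$.
\end{abstract}

\section{Introduction}

Let $\binom{[n]}k$ denote the set of $k$-subsets of $[n]=\{1,\ldots,n\}$.  The
members of a family $\F\subseteq\binom{[n]}k$ are its \emph{edges}, and $\F$ is
\emph{$t$-intersecting} if any two edges share at least $t$ points.  A
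\emph{copy} of $\F$ is its image under a permutation of $[n]$.  The basic
$t$-intersecting families are the \emph{Frankl families}
\[
 \A_r:=\left\{F\in\binom{[n]}k:|F\cap[t+2r]|\ge t+r\right\},
 \qquad 0\le r\le k-t,
\]
of which $\A_0$ is the \emph{full $t$-star}.  Erd\H{o}s, Ko and
Rado~\cite{EKR} proved that $\A_0$ is a largest $t$-intersecting family when
$n$ is large, and Wilson~\cite{Wilson} established this in the exact range
$n\ge(t+1)(k-t+1)$.  By the theorem of Ahlswede and Khachatrian~\cite{AK},
some $\A_r$ is largest for every $n>2k-t$.

The spectral version of the problem uses the adjacency tensor of Cooper and
Dutle~\cite{CooperDutle}.  For $x\in\mathbb R_{\ge0}^n$ write
$x^F:=\prod_{i\in F}x_i$ and $\|x\|^k:=\sum_ix_i^k$.  The \emph{spectral
radius} of $\F$ is
\begin{equation}\label{eq:rho}
 \rho(\F):=\max_{x\ge0,\ x\ne0}\frac{P_\F(x)}{\|x\|^k},
 \qquad\text{where}\quad P_\F(x):=k\sum_{F\in\F}x^F.
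\end{equation}
Any $x$ attaining the maximum is a \emph{Perron vector} of $\F$; we do not fix
its scale.  We call $\F$ \emph{spectrally extremal} if it maximizes $\rho$ over
the $t$-intersecting subfamilies of $\binom{[n]}k$, and we put
$\rho_r:=\rho(\A_r)$.

Keevash, Lenz and Mubayi~\cite{KLM} showed that the spectrally extremal
families are the copies of $\A_0$ once $n$ is large in terms of $k$ and $t$.
Cao, Lu and Zhang~\cite[Theorem~1.1]{CLZ} recently found the exact condition.

\begin{theorem}[Cao, Lu and Zhang]\label{thm:main}
Suppose that $2\le t<k$ and $n>2k-t$.  The family $\A_0$ is spectrally extremal
if and only if $\rho_0\ge\rho_1$.  When $\rho_0>\rho_1$, every spectrally
extremal family is a copy of $\A_0$.  When $\rho_0=\rho_1$, the non-isomorphic
families $\A_0$ and $\A_1$ are both spectrally extremal.
\end{theorem}

To our knowledge, theirs is the only proof so far.  We obtain a much shorter
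one by dividing the problem at Wilson's threshold.

\begin{theorem}\label{thm:split}
Suppose that $2\le t<k$ and $n>2k-t$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
 \item If $n<(t+1)(k-t+1)$, then $\rho_1>\rho_0$.
 \item If $n\ge(t+1)(k-t+1)$, then every spectrally extremal family is a copy
 of $\A_0$ or of $\A_1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows at once.  Part~(2) says more, since it excludes
any third extremal family when $\rho_0=\rho_1$ and also applies when
$\rho_1>\rho_0$.  The proof gives the explicit range
of~\cite[Corollary~1.2]{CLZ} as well.  All logarithms are natural.

\begin{corollary}\label{cor:explicit}
Suppose that $2\le t<k$ and
\begin{equation}\label{eq:explicit}
 n>t+1+(k-t)(t+1)^{k/(k-1)}.
\end{equation}
Then the spectrally extremal families are exactly the copies of $\A_0$.
Condition~\eqref{eq:explicit} holds whenever
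$n\ge(t+1)(k-t+1)+(t+1)\log(t+1)$.
\end{corollary}

The exchange behind part~(2) comes from earlier work.  Pairing complementary
boundary layers, and selecting from the middle layer by a common omitted point,
is the method of Ahlswede and Khachatrian~\cite{AK}; see Filmus~\cite{Filmus}
for a weighted version.  Pulling all layers together while equalizing the tail
of the Perron vector is the idea of Cao, Lu and Zhang~\cite{CLZ}.  We keep these
ideas and shorten the proof in three ways.

First, \cite{CLZ} turns $\rho_0\ge\rho_1$ into the implicit condition
$n-k-1\ge t(k-t)\bigl(\frac{k-t}{n-t}\bigr)^{1/k}$.  Working from it takes two
long case analyses, the monotonicity of the whole sequence $(\rho_r)$, and a
refined selection in the middle layer
\cite[Lemma~3.3, Proposition~3.5 and Lemma~4.2]{CLZ}.
Theorem~\ref{thm:split}(1) supplies a stronger, linear condition, under which
one application of Bernoulli's inequality replaces all three.  Second, we bound
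the ratio of the old to the new weight of a layer by a concave function of its
rank.  Two complementary layers are then compared in one line, in place of the
estimates in~\cite[Lemma~4.1]{CLZ}.  Third, an extremal family is already
left-compressed in the order of its Perron vector, and we work directly with
its traces.  Hence we need no generating antichains, no Perron--Frobenius
theory, and no argument for undoing shifts.  Apart from elementary inequalities,
the only result we quote is that shifting preserves $t$-intersection.

Section~\ref{sec:traces} contains three short lemmas, and
Section~\ref{sec:radii} proves Theorem~\ref{thm:split}(1).
Section~\ref{sec:pull} carries out the exchange and completes the proofs.
Section~\ref{sec:conjecture} relates the result to a conjecture
of~\cite{CLZ}.  From now on,
\[
 2\le t<k,\qquad n>2k-t,\qquad d:=k-t.
\]

\section{Boundary traces and Perron symmetrization}\label{sec:traces}

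\subsection{Extremal families and boundary pairs}

For $i<j$, the \emph{$(i,j)$-shift} of $\F$ is obtained by replacing each edge
$F$ with $j\in F$ and $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless that
set already belongs to $\F$.  Every shift of a $t$-intersecting family is
$t$-intersecting~\cite{EKR,Frankl}.  A family is \emph{left-compressed} if no
shift changes it.  Part~(3) of the next lemma is an instance of the edge-moving
principle of Li, Shao and Qi~\cite{LSQ}; we include its proof.

\begin{lemma}\label{lem:extremal}
Let $\F$ be spectrally extremal, with Perron vector $x$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
 \item We have $x^F>0$ for every $F\in\F$.
 \item No other $t$-intersecting subfamily of $\binom{[n]}k$ contains $\F$.
 \item If $x_1\ge\cdots\ge x_n$, then $\F$ is left-compressed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\rho(\F)>0$, the vector $x$ is positive on some edge, and this edge
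meets all the others.  So if $x^F=0$ for an edge $F$, then $x$ vanishes at
exactly $\ell$ points of $F$, where $1\le\ell<k$.  Raise these coordinates to
$\varepsilon$.  Then $P_\F$ grows by at least a positive constant times
$\varepsilon^\ell$, while $\|x\|^k$ grows by $\ell\varepsilon^k$.  For small
$\varepsilon>0$ the quotient in~\eqref{eq:rho} increases, which is impossible.

For the other parts, note that if $\F'$ is $t$-intersecting and
$P_{\F'}(x)\ge P_\F(x)$, then equality holds and $\F'$ is also spectrally
extremal with Perron vector $x$.

(2) If $\F'\supsetneq\F$ is $t$-intersecting, this observation gives $x^F=0$
for $F\in\F'\setminus\F$, contrary to (1) for $\F'$.

(3) Suppose that the $(i,j)$-shift $\F'$ differs from $\F$.  Then
$x_i\ge x_j>0$ by (1), and $P_{\F'}(x)\ge P_\F(x)$.  Thus $x$ maximizes the
quotient in~\eqref{eq:rho} for both families, and differentiation with respect
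to $x_i$ gives
\[
 \partial_iP_{\F'}(x)=k\rho(\F)x_i^{k-1}=\partial_iP_\F(x).
\]
However, the shift keeps every edge through $i$, and each edge $F$ that it
moves adds $kx^{F\setminus\{j\}}>0$ to the left side.  This is a contradiction.
\end{proof}

For a nonempty $t$-intersecting family $\F$, let $s=s(\F)$ be the least integer
such that
\begin{equation}\label{eq:s}
 |F\cap G\cap[s]|\ge t\qquad\text{for all }F,G\in\F.
\end{equation}
Thus $t\le s\le n$.  The \emph{trace} of an edge $F$ is $F\cap[s-1]$.  Two
traces $A,B$, possibly equal, form a \emph{boundary pair} if $|A\cap B|<t$.
At least one boundary pair exists, by the minimality of $s$.  The following
observation goes back to~\cite{AK}.

\begin{lemma}\label{lem:pairs}
Let $A,B$ be a boundary pair of a left-compressed $t$-intersecting family
$\F$.  Then every edge with trace $A$ or $B$ contains $s$, and
\[
 A\cup B=[s-1],\qquad |A|+|B|=s+t-2.
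\]
\end{lemma}

\begin{proof}
Let $F,G$ be any edges with traces $A,B$.  By~\eqref{eq:s}, we have
$s\in F\cap G$ and $|A\cap B|=t-1$.  If some $i\in[s-1]$ lay outside
$A\cup B$, then $F'=(F\setminus\{s\})\cup\{i\}$ would be an edge with
$F'\cap G\cap[s]=A\cap B$, violating~\eqref{eq:s}.  So $A\cup B=[s-1]$ and
$|A|+|B|=(s-1)+(t-1)$.
\end{proof}

\subsection{Equalizing the tail}

We shall replace the coordinates $x_s,\ldots,x_n$ of a Perron vector by a
common value.  The next lemma controls the effect.  It is a weaker form
of~\cite[Lemmas~2.7 and~2.8]{CLZ} that needs no optimization.

\begin{lemma}\label{lem:tail}
Let $V$ be a set of size $N$, let $v\in V$, and let $x_i\ge0$ $(i\in V)$ satisfy
$\sum_{i\in V}x_i^k=N$.  For $0\le j\le\min\{k,N\}$,
\[
 \sum_{Z\in\binom Vj}x^Z\le\binom Nj
 \qquad\text{and}\qquad
 \sum_{Z\in\binom Vj,\ v\in Z}x^Z
 \le\left(\frac jN\right)^{1-1/k}\binom Nj .
\]
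\end{lemma}

\begin{proof}
We may assume $j\ge1$.  The AM--GM inequality, with $k-j$ factors equal to $1$,
gives $kx^Z\le k-j+\sum_{i\in Z}x_i^k$.  Each point lies in a fraction $j/N$ of
the sets $Z$, so the right side has average $k$.  This proves the first bound.
For $Z\ni v$, the same inequality gives
\[
 k\left(\frac jN\right)^{1/k}x^Z
 \le k-j+\frac jN\,x_v^k+\sum_{i\in Z\setminus\{v\}}x_i^k .
\]
There are $\frac jN\binom Nj$ such sets, and each $i\ne v$ lies in a fraction
$\frac{j-1}{N-1}\le\frac jN$ of them.  The right side therefore has average at
most $k$, which proves the second bound.
\end{proof}

\section{Comparison of the first two Frankl-family radii}\label{sec:radii}

We bound $\rho_0$ from above by AM--GM and $\rho_1$ from below by a test
vector.  The vector is a Perron vector of the star with two more coordinates
raised to the level of the center.

\begin{proof}[Proof of Theorem~\ref{thm:split}\textup{(1)}]
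Put $m:=n-t$, $p:=d/m$ and $q:=1-p$.  The hypotheses read $2d<m\le(t+1)d$, so
\[
 p<\tfrac12<q,\qquad \delta:=(t+1)p-1=tp-q\ge0.
\]
For an edge $F=[t]\cup Z$ of $\A_0$ and any $x\ge0$, AM--GM gives
\[
 kp^{-d/k}x^F\le\sum_{i\le t}x_i^k+\frac1p\sum_{i\in Z}x_i^k .
\]
The right side has average $\|x\|^k$ over the $\binom md$ edges.  Hence
\begin{equation}\label{eq:star}
 \rho_0\le M:=\binom md p^{d/k}.
\end{equation}

Now take $x_i=1$ for $i\le t+2$ and $x_i=p^{1/k}$ for $i>t+2$.  Then
$\|x\|^k=t+2+(m-2)p=k+2q$, so it suffices to prove $P_{\A_1}(x)/M>k+2q$.  Set
\begin{equation}\label{eq:z}
 z:=\binom{m-2}{d-1}\Big/\binom md
 =pq\left(1+\frac1{m-1}\right)\ge pq\left(1+\frac pk\right),
\end{equation}
where the inequality uses $1/m=p/d>p/k$.  The family $\A_1$ has
$(t+2)z\binom md$ edges with exactly $t+1$ points in $[t+2]$, and
$\binom{m-1}{d-1}-\binom{m-2}{d-1}=(p-z)\binom md$ edges containing $[t+2]$.
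Moreover, $\log\frac1p=\log3-\log(3p)>1-(3p-1)=2-3p$, and so
$kp^{-i/k}>k+i(2-3p)$ for $i=1,2$.  Therefore
\begin{align*}
 \frac{P_{\A_1}(x)}M
 &=(t+2)z\cdot kp^{-1/k}+(p-z)\cdot kp^{-2/k}\\
 &>k\bigl(p+(t+1)z\bigr)+(2-3p)(2p+tz).
\end{align*}
By~\eqref{eq:z}, together with $kq>1>p^2$ and $tp\ge q$,
\begin{align*}
 k\bigl(p+(t+1)z\bigr)&\ge kp+(1+\delta)q(k+p)\ge k+pq+\delta p^2,\\
 2p+tz&\ge2p+q^2=1+p^2.
\end{align*}
Since $2-3p>0$, we conclude that
\[
 \frac{P_{\A_1}(x)}M>k+pq+\delta p^2+(2-3p)(1+p^2)
 =k+2q+(t-2)p^3\ge k+2q.\qedhere
\]
\end{proof}

\section{The boundary pull and the reduction to two families}\label{sec:pull}

\subsection{The boundary pull}

We compare an extremal family with a single competitor, in which membership
depends only on the intersection with $[s-1]$.  The outcome is a numerical
restriction on $s$.

\begin{proposition}\label{prop:pull}
Let $\F$ be left-compressed and spectrally extremal, and suppose that
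$s(\F)=t+2r$, where $r\in\{\frac12,1,\frac32,\ldots\}$.  Then $r\le d$ and
$Q_r^{1-1/k}\le b_r$, where
\[
 Q_r:=\frac{n-t-2r+1}{d-r+1},
 \qquad
 b_r:=\begin{cases}
  2+(t-1)/r&\text{if $r$ is an integer},\\
  2&\text{otherwise}.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Put $s:=s(\F)$, $N:=n-s+1$ and $h:=d-r+1$.  Let $\T$ be the set of traces of
$\F$, let $\B\subseteq\T$ consist of the traces that occur in a boundary pair,
and let $\B_j:=\{A\in\B:|A|=k-j\}$.  If $A\in\B_j$ and $B\in\B_{j'}$ form a
boundary pair, then Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:ranks}
 j,j'\ge1,\qquad j+j'=2k-(s+t-2)=2h.
\end{equation}
As a boundary pair exists, $h\ge1$, that is, $r\le d$.

Let $x$ be a Perron vector of $\F$.  The point $s$ lies in an edge, so $x_s>0$
by Lemma~\ref{lem:extremal}(1), and we may scale $x$ so that
$\sum_{i\ge s}x_i^k=N$.  The vector $y:=(x_1,\ldots,x_{s-1},1,\ldots,1)$ then
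satisfies $\|y\|=\|x\|$.  Define the old and new weights of $A\in\T$ by
\[
 u(A):=\sum_{\substack{F\in\F\\F\cap[s-1]=A}}x^F,
 \qquad
 w(A):=\sum_{\substack{F\in\binom{[n]}k\\F\cap[s-1]=A}}y^F
      =\binom N{k-|A|}x^A,
\]
and extend $u$ and $w$ additively to subsets of $\T$.  Every edge with trace in
$\B$ contains $s$.  Hence Lemma~\ref{lem:tail}, with $V=\{s,\ldots,n\}$ and
$v=s$, yields
\begin{equation}\label{eq:weights}
 u(A)\le w(A)\quad(A\in\T),
 \qquad
 u(\B_j)\le c_jw(\B_j),\quad\text{where }c_j:=(j/N)^{1-1/k}.
\end{equation}
We now select a heavy part of $\B$ that contains no boundary pair.

\smallskip
\noindent\emph{Off-diagonal layers.}
For each integer $j$ with $1\le j<h$, let $\cS_j$ be whichever of $\B_j$ and
$\B_{2h-j}$ has the larger $w$-weight, breaking ties arbitrarily.  Since $c_j$
is a concave function of the real variable $j>0$,
\begin{equation}\label{eq:off}
 u(\B_j)+u(\B_{2h-j})\le(c_j+c_{2h-j})\,w(\cS_j)\le2c_h\,w(\cS_j).
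\end{equation}

\smallskip
\noindent\emph{The diagonal layer.}
The layer $\B_h$ is present only when $r$ is an integer.  Each of its members
has size $t+r-1$, and so omits $r$ of the $t+2r-1$ points of $[s-1]$, a
fraction $1/b_r$.  By averaging, there is a point $a\in[s-1]$ for which
$\cS_h:=\{A\in\B_h:a\notin A\}$ has $w(\cS_h)\ge w(\B_h)/b_r$.  Thus
\begin{equation}\label{eq:diag}
 u(\B_h)\le b_rc_h\,w(\cS_h).
\end{equation}

\smallskip
\noindent\emph{The competitor.}
Let $\cS$ be the union of all the chosen $\cS_j$.  By~\eqref{eq:ranks}, a
boundary pair inside $\cS$ would lie in $\cS_h$.  Its union would then miss
$a$, contrary to Lemma~\ref{lem:pairs}.  Hence $(\T\setminus\B)\cup\cS$ contains
no boundary pair, and
\[
 \F':=\left\{F\in\binom{[n]}k:F\cap[s-1]\in(\T\setminus\B)\cup\cS\right\}
\]
is $t$-intersecting.  Since $\F$ is extremal and $\|y\|=\|x\|$, we have
$P_{\F'}(y)\le P_\F(x)$, that is,
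\[
 w(\T\setminus\B)+w(\cS)\le u(\T\setminus\B)+u(\B).
\]
By~\eqref{eq:weights}, this forces $w(\cS)\le u(\B)$.  Summing~\eqref{eq:off}
and~\eqref{eq:diag}, and using $b_r\ge2$, we obtain
\[
 u(\B)\le b_rc_h\,w(\cS)\le b_rc_h\,u(\B).
\]
Finally, $u(\B)>0$ by Lemma~\ref{lem:extremal}(1).  Therefore
$b_r\ge1/c_h=Q_r^{1-1/k}$.
\end{proof}

\subsection{The reduction to two families}

From Wilson's threshold onward, the inequality in Proposition~\ref{prop:pull}
fails for every $r>1$.

\begin{proof}[Proof of Theorem~\ref{thm:split}\textup{(2)}]
Let $\F$ be spectrally extremal.  By Lemma~\ref{lem:extremal}(3), we may
relabel the points so that $\F$ is left-compressed.  Write $s(\F)=t+2r$ and
suppose that $r>1$.  Proposition~\ref{prop:pull} gives $r\le d$, and
$n\ge(t+1)(d+1)$ gives
\begin{equation}\label{eq:Q}
 Q_r=2+\frac{n-2d-t-1}{d-r+1}\ge2+\frac{(t-1)d}{d-r+1}\ge3.
\end{equation}
Thus $Q_r^{1-1/k}\ge3^{2/3}>2$, so the proposition forces $r$ to be an integer.
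Hence $2\le r\le d$ and $b_r\le b:=(t+3)/2$.  From~\eqref{eq:Q},
\[
 \frac{Q_r}b\ge\frac1b\left(2+\frac{(t-1)d}{d-1}\right)
 =1+\frac{t-1}{t+3}\cdot\frac{d+1}{d-1}.
\]
Since $k-1=(t-2)+(d+1)$ and $(d+1)^2-8(d-1)=(d-3)^2\ge0$, we also have
$(k-1)\frac{d+1}{d-1}\ge t+6$.  Bernoulli's inequality now gives
\[
 \left(\frac{Q_r}b\right)^{k-1}\ge1+\frac{(t-1)(t+6)}{t+3}
 =b+\frac{t^2+6t-15}{2(t+3)}>b,
\]
because $t\ge2$.  So $Q_r^{1-1/k}>b\ge b_r$, contradicting
Proposition~\ref{prop:pull}.

Therefore $s(\F)\le t+2$, and any two edges share at least $t$ points of
$[t+2]$.  If some edge has exactly $t$ points in $[t+2]$, then these points lie
in every edge, and $\F$ is contained in a copy of $\A_0$.  Otherwise
$\F\subseteq\A_1$.  In both cases the inclusion is an equality, by
Lemma~\ref{lem:extremal}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\A_0$ is spectrally extremal, then $\rho_0\ge\rho_1$, because $\A_1$ is
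$t$-intersecting.  Conversely, let $\rho_0\ge\rho_1$.  Part~(1) of
Theorem~\ref{thm:split} gives $n\ge(t+1)(k-t+1)$.  By part~(2), the maximum
spectral radius is $\max\{\rho_0,\rho_1\}=\rho_0$, and the spectrally extremal
families are the copies of $\A_0$, together with the copies of $\A_1$ if
$\rho_1=\rho_0$.  The two families are not isomorphic, since no point lies in
all edges of $\A_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Condition~\eqref{eq:explicit} implies $n>(t+1)(d+1)$, so by
Theorem~\ref{thm:split}(2) we need only exclude $\A_1$.  This family is
left-compressed and has $s(\A_1)=t+2$.  If it were extremal,
Proposition~\ref{prop:pull} with $r=1$ would give
$\bigl((n-t-1)/d\bigr)^{1-1/k}\le t+1$, contrary to~\eqref{eq:explicit}.

For the last assertion put $L:=\log(t+1)$, so that $L\le t\le2(t-1)$.  Apply
the inequality $e^v-1<2v/(2-v)$, valid for $0<v<2$, with $v=L/(k-1)$.  It gives
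\[
 (t+1)^{1/(k-1)}-1<\frac L{k-1-L/2}\le\frac Ld .
\]
Hence the right side of~\eqref{eq:explicit} is less than $(t+1)(d+1)+(t+1)L$.
\end{proof}

\section{On the spectral complete-intersection conjecture}
\label{sec:conjecture}

Cao, Lu and Zhang conjecture that some Frankl family is spectrally extremal
whenever $n>2k-t$~\cite[Conjecture~6.1]{CLZ}.  They prove this for $t\ge2$ under
the assumption $\rho_0\ge\rho_1$, and for $t=1$ in a separate theorem that we
have not revisited.  Theorem~\ref{thm:split}(2) proves the conjecture for
$t\ge2$ and all $n\ge(t+1)(k-t+1)$.  By part~(1), this range contains all
parameters with $\rho_0\ge\rho_1$.

For every $t\ge2$ the containment is strict.  Take $k=t+1$ and $n=2t+2$, so that
$\A_1=\binom{[t+2]}{t+1}$.  The indicator vector of $[t+2]$ shows that
$\rho_1\ge t+1$, while~\eqref{eq:star} gives $\rho_0\le(t+2)^{t/(t+1)}<t+1$.
Here the spectrally extremal families are exactly the copies of $\A_1$.

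For $n<(t+1)(k-t+1)$, Proposition~\ref{prop:pull} still restricts $s(\F)$ for a
left-compressed extremal family $\F$, but our argument does not settle the
conjecture in that range.

\end{document}
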